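\documentclass[12pt,a4paper]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand*{\aA}{\mathcal{A}}
\newcommand*{\bB}{\mathcal{B}}
\newcommand*{\rps}{\mathsf{rps}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\ev}{\mathrm{ev}}
\newcommand*{\cont}{\mathrm{cont}}
\newcommand*{\Sub}{\mathrm{Sub}}
\newcommand*{\en}{\mathrm{end}}
\newcommand*{\pre}[2]{#1\langle #2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[The right patience sorting monoids]{Identities and biautomaticity of the right patience sorting monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The right patience sorting (rPS) monoid of rank $n$ is shown to be biautomatic if and only if $n\leq 2$, which answers a question of Cain, Malheiro and Silva. More precisely, left multiplication by an element is rational on some language of representatives if and only if that element involves only the two largest generators.

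The identities of the rPS monoid of rank $n$ are characterized and an explicit basis is given. The shortest non-trivial ones have length exactly $2n$, and the monoid is finitely based if and only if $n\leq 2$.

The growth of this monoid has degree $n(n+1)/2$. It is of type right-$FP_\infty$, but for $n\geq 2$ it is not of type left-$FP_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An insertion algorithm builds a combinatorial object from a word over an ordered alphabet, and in many cases the concatenation of words induces a multiplication of these objects. Schensted's algorithm \cite{Sch61} leads in this way to the plactic monoid, and other algorithms lead to the hypoplactic, sylvester and Baxter monoids. Patience sorting \cite{AD99} extends from permutations to words in two ways, according to whether a symbol may be placed on an equal one. Cain, Malheiro and Silva \cite{CMS19} studied the two resulting families of monoids. They showed that the left patience sorting monoids of finite rank are biautomatic, have finite complete presentations, and from rank $2$ onwards satisfy no non-trivial identity. For the right patience sorting (rPS) monoids $\rps_n$ they obtained partial results on identities and on biautomaticity. The present paper settles both matters in every rank.

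Shortest identities are known for the hypoplactic, sylvester and Baxter monoids \cite{CM18}. These monoids are finitely based, and their identities are the same in all ranks greater than $1$ \cite{CMR22,CMR23,CJKM22}. The identities of $\rps_n$ depend on $n$. This monoid satisfies $(xy)^{n+1}=(xy)^nyx$, which has length $2n+2$, and satisfies no non-trivial identity of length at most $n$ \cite[Propositions~4.7 and~4.8]{CMS19}; it also has a faithful tropical representation \cite{CJKM22}. Section~\ref{sec:id} describes all of its identities (Theorem~\ref{thm:char}). We deduce that the shortest non-trivial ones have length exactly $2n$ (Theorem~\ref{thm:short}), and that $\rps_n$ is finitely based if and only if $n\leq 2$ (Theorem~\ref{thm:fb}). The same section gives the exact degree of growth.

The main tool there is Simon's congruence \cite{Sim75}, which also governs the identities of the stylic monoids \cite{Vol22,AR23}. The identities in our basis have appeared before in a different setting. Together with a second family, they form Almeida's basis for iterated semidirect products of finite semilattices, which are finitely based only when there are at most two factors \cite{Alm91}. Blanchet-Sadri \cite{BS95} treated these products by means of Simon's congruence, and our passage from a combinatorial description to a basis follows the pattern of that work.

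The left patience sorting monoids of finite rank are of type left- and right-$FP_\infty$, whereas $\rps_n$ is not finitely presented for $n\geq 2$ \cite{CMS19}. Section~\ref{sec:hom} shows that $\rps_n$ is nevertheless of type right-$FP_\infty$, and that for $n\geq2$ it is not even of type left-$FP_2$. That the two sides can differ for a monoid was shown by Cohen \cite{Coh92}.

The plactic, Chinese, hypoplactic and sylvester monoids of finite rank are biautomatic \cite{CGM15a,CGM15b}, while homogeneous monoids that are automatic but not biautomatic were constructed in \cite{CGM17}. Every $\rps_n$ is automatic, $\rps_1$ and $\rps_2$ are biautomatic, and \cite[Question~6.6]{CMS19} asks whether $\rps_n$ is biautomatic for $n\geq3$. Section~\ref{sec:aut} proves that it never is (Theorem~\ref{thm:biaut}). The obstruction concerns left multiplication alone, and it applies to every finite generating set and to asynchronous automata. We determine exactly which elements it affects, and we show that $\rps_n$ does embed in a biautomatic monoid.

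\section{Preliminaries and notation}

This section fixes notation and proves two standard lemmata in the form in which we need them. Further background on rPS monoids can be found in \cite{CMS19}.

\subsection{Words and subsequences}

We write $\varepsilon$ both for the empty word and for the identity of a monoid. For a word $w$ and a letter $x$, we write $|w|$ for the length of $w$, $|w|_x$ for the number of occurrences of $x$, and $\cont(w)$ for the set of letters in $w$. The \emph{evaluation} $\ev(w)$ is the tuple of the numbers $|w|_x$.

Let $\Sub_k(w)$ be the set of (scattered) subsequences of $w$ of length at most $k$. The set $\Sub_k(wx)$ depends only on $\Sub_k(w)$ and $x$. We say that $w$ \emph{$k$-absorbs} the letter $x$ if $\Sub_k(wx)=\Sub_k(w)$. If $w$ $k$-absorbs every letter of a word $f$, then $\Sub_k(wf)=\Sub_k(w)$. The following lemma is due to Simon \cite{Sim75}.

\begin{lem}\label{lem:simon}
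Let $k\geq1$ and let $Y$ be a non-empty set of letters. A word $w$ $k$-absorbs every letter of $Y$ if and only if $w=w_1\cdots w_k$ for some words $w_i$ with $\cont(w_1)\supseteq\cdots\supseteq\cont(w_k)\supseteq Y$.
\end{lem}

\begin{proof}
Suppose that $w$ has such a factorization. Every letter of $w_j\cdots w_k$ occurs in $w_j$, so by induction on $j\leq k$ every subsequence of $w$ of length $j$ is a subsequence of $w_1\cdots w_j$. Hence, if $q\in\Sub_{k-1}(w)$ and $y\in Y$, then $qy$ is a subsequence of $w$. Thus $w$ $k$-absorbs $y$.

For the converse we use induction on $k$. The hypothesis gives $Y\subseteq\cont(w)$, which settles the case $k=1$. For $k\geq2$, write $w=w'w_k$, where $w_k$ is the shortest suffix containing all letters of $Y$. Its first letter $y$ lies in $Y$ and is the last occurrence of $y$ in $w$. Let $q\in\Sub_{k-2}(w')$ and $z\in\cont(w_k)$. Then $qzy\in\Sub_k(wy)=\Sub_k(w)$, and so $qz$ is a subsequence of $w'$. Therefore $w'$ $(k-1)$-absorbs every letter of $w_k$, and the induction hypothesis applies to $w'$.
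\end{proof}

If $p$ is a subsequence of $w$, let $\pre{w}{p}$ be the shortest prefix of $w$ having $p$ as a subsequence. The \emph{level} of a position $i$ of $w$ is the least length of a word $p$ with $|\pre{w}{p}|=i$. Thus a position has level greater than $k$ exactly when its letter is $k$-absorbed by the prefix that precedes it. Taking $p=x^j$ shows that the $j$-th occurrence of a letter $x$ has level at most $j$.

\subsection{rPS tableaux and insertion}

Let $\aA_n=\{1<\cdots<n\}$. An \emph{rPS tableau} is a sequence of non-empty bottom-justified columns with entries in $\aA_n$, such that each column decreases weakly from top to bottom and the bottom row increases strictly from left to right. A symbol $a$ is inserted as follows: if exactly $j-1$ entries of the bottom row are less than $a$, then $a$ is added at the bottom of column $j$, which is created if necessary. The tableau of a word is obtained by inserting its symbols from left to right into the empty tableau.

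Having the same tableau is a congruence on $\aA_n^*$ \cite{CMS19}, and the quotient is the monoid $\rps_n$. We identify its elements with tableaux. Equivalent words have the same evaluation, so length and evaluation are defined on $\rps_n$. A tableau $T$ is determined by the numbers $m_{j,a}(T)$ of symbols $a$ in column $j$. Reading its columns from left to right, each from top to bottom, gives a word that represents $T$, called its \emph{canonical word}. Note that the entries of a column, from top to bottom, are in the order in which they were inserted.

The next lemma is the classical property of patience sorting \cite{Sch61,AD99}.

\begin{lem}\label{lem:column}
When a word $w\in\aA_n^*$ is inserted, the symbol in position $i$ enters column $h(i)$, where $h(i)$ is the greatest length of a strictly increasing subsequence of $w$ ending in position $i$.
\end{lem}

\begin{proof}
Let $a$ be the symbol in position $i$, and assume the statement for earlier positions. The current bottom entry $b_j$ of column $j$ is then the least symbol in a position $i'<i$ with $h(i')=j$. So $h(i)-1$ is the greatest $j$ with $b_j<a$, or $0$ if there is none. Since the $b_j$ increase strictly, $a$ enters column $h(i)$.
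\end{proof}

In particular, the column that a symbol enters is not affected by larger symbols, and later occurrences of a symbol never enter earlier columns.

\section{Growth and identities}\label{sec:id}

\subsection{The degree of growth}

Let $\gamma_n(N)$ be the number of elements of $\rps_n$ of length at most $N$. This function is bounded by a polynomial \cite[Theorem~4.3]{CMS19}, and tableaux with a given evaluation are counted in \cite{CMS19b}. A direct count gives the exact degree, which is the same as for the plactic monoid of rank $n$.

\begin{prop}
Let $d=n(n+1)/2$. Then $\gamma_n(N)=N^d/d!+O(N^{d-1})$, and
\[
\sum_{N\geq0}\gamma_n(N)t^N=\frac{1}{1-t}\prod_{j=1}^n\Bigl(1+\frac{t}{(1-t)^j}\Bigr).
\]
\end{prop}

\begin{proof}
A tableau amounts to a choice, for each $a\in\aA_n$, of at most one column with bottom entry $a$. Such columns have generating function $t/(1-t)^{n-a+1}$, which gives the formula. Its only pole is $t=1$, where the leading term is $(1-t)^{-d-1}$.
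\end{proof}

\subsection{Characterizing the identities}

Let $X$ be a countably infinite set of variables. A monoid $M$ \emph{satisfies} the identity $u=v$, where $u,v\in X^*$, if $u$ and $v$ have the same image under every morphism $X^*\to M$. An identity is a \emph{consequence} of a set $\Gamma$ of identities if one side can be turned into the other by steps $\alpha\varphi(s)\beta\to\alpha\varphi(t)\beta$, where $\alpha,\beta\in X^*$, $\varphi$ is an endomorphism of $X^*$, and $s=t$ or $t=s$ lies in $\Gamma$. A \emph{basis} for $M$ is a set of identities whose consequences are exactly the identities of $M$.

Let $\bB_n$ be the set of all identities
\[
w_1\cdots w_{n-1}\,xy=w_1\cdots w_{n-1}\,yx,
\]
where $x,y$ are distinct variables and $\cont(w_1)\supseteq\cdots\supseteq\cont(w_{n-1})\supseteq\{x,y\}$. This set is closed under exchanging the two sides, and $\bB_1$ expresses commutativity.

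For a non-empty word $q$, let $\en_q(w)$ be the number of positions of $w$ in which an occurrence of $q$ as a subsequence ends. If $x$ is a variable and $p$ is a subsequence of $w$, then
\begin{equation}\label{eq:end}
\en_{px}(w)=|w|_x-|\pre{w}{p}|_x.
\end{equation}

\begin{thm}\label{thm:char}
For $n\geq1$ and $u,v\in X^*$, the following are equivalent:
\begin{enumerate}
\item $\rps_n$ satisfies $u=v$;
\item $\en_q(u)=\en_q(v)$ for every word $q$ with $1\leq|q|\leq n$;
\item $u=f_0x_1f_1\cdots x_rf_r$ and $v=f'_0x_1f'_1\cdots x_rf'_r$, where in both words the displayed variables $x_i$ occupy exactly the positions of level less than $n$, and $\ev(f_i)=\ev(f'_i)$ for all $i$;
\item $u$ can be turned into $v$ by steps $wxyw'\to wyxw'$, where $x,y$ are variables and $wxy=wyx$ lies in $\bB_n$ (for $n=1$, the word $w$ is arbitrary).
\end{enumerate}
In particular, $\bB_n$ is a basis for $\rps_n$.
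\end{thm}

\begin{proof}
For $n=1$ each condition says that $\ev(u)=\ev(v)$, so let $n\geq2$.

(1)$\Rightarrow$(2). Let $q=q_1\cdots q_k$ with $q_i\in X$ and $k\leq n$. For each variable $z$, let $\varphi(z)$ list the set $\{i:q_i=z\}$ in decreasing order. In $\varphi(u)$, a strictly increasing subsequence of length $k$ must be $12\cdots k$, and it takes at most one symbol from the image of each letter of $u$. So these subsequences correspond to the occurrences of $q$ in $u$. By Lemma~\ref{lem:column}, column $k$ of the tableau of $\varphi(u)$ contains exactly $\en_q(u)$ symbols $k$. The same holds for $v$, and the two tableaux are equal.

(2)$\Rightarrow$(3). Taking $|q|=1$ gives $\ev(u)=\ev(v)$. A non-empty word $q$ is a subsequence of $u$ if and only if $\en_q(u)>0$, so $\Sub_{n-1}(u)=\Sub_{n-1}(v)$. Let $p$ be a non-empty word in this set. By \eqref{eq:end}, the prefixes $\pre{u}{p}$ and $\pre{v}{p}$ have the same evaluation, and hence the same length. Both end with the last letter of $p$. The positions of level less than $n$ are exactly the ends of these prefixes, and (3) follows.

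(3)$\Rightarrow$(4). The positions in $f_i$ have level at least $n$, so the prefix of $u$ preceding $f_i$ $(n-1)$-absorbs every letter of $f_i$. Consequently, permuting the letters within the factors $f_i$ does not change $\Sub_{n-1}$ of the prefix of any given length. Turn each $f_i$ into $f'_i$ by exchanging adjacent distinct letters. Every exchange has the form $wxyw'\to wyxw'$, where $w$ $(n-1)$-absorbs $x$ and $y$. By Lemma~\ref{lem:simon}, $wxy=wyx$ lies in $\bB_n$.

(4)$\Rightarrow$(1). It suffices to check an identity $wxy=wyx$ of $\bB_n$. Let $\varphi:X^*\to\aA_n^*$ be a morphism. By Lemma~\ref{lem:simon}, $\varphi(w)$ $(n-1)$-absorbs every symbol of $\varphi(xy)$. Hence $\Sub_{n-1}(\varphi(w)f)=\Sub_{n-1}(\varphi(w))$ for every word $f$ in these symbols. By Lemma~\ref{lem:column}, the column that a symbol $a$ enters is determined by the preceding strictly increasing subsequences with entries less than $a$, and these have length at most $n-1$. So when $\varphi(xy)$ or $\varphi(yx)$ is inserted after $\varphi(w)$, each symbol $a$ enters a column that depends only on $a$ and $\varphi(w)$. The two resulting tableaux are therefore equal.
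\end{proof}

\begin{cor}
Given $n$, $u$ and $v$, one can decide whether $\rps_n$ satisfies $u=v$ in $O(|uv|^2)$ steps, with a constant independent of $n$.
\end{cor}

\begin{proof}
By condition (3) it suffices to compute levels, and we use the known recursion for them (see \cite{FK18}). Let $x$ be the letter in position $i$ of a word $w$, and let $i^-$ be the previous position of $x$, or $0$ if there is none. Then $|\pre{w}{px}|=i$ if and only if $i^-\leq|\pre{w}{p}|<i$. So the levels satisfy $\ell(i)=1+\min\{\ell(j):i^-\leq j<i\}$, with $\ell(0)=0$.
\end{proof}

\subsection{The shortest identities}

The two sides of an identity of $\rps_n$ have the same length, which we call the length of the identity.

\begin{thm}\label{thm:short}
The shortest non-trivial identities satisfied by $\rps_n$ have length $2n$. Up to renaming variables, they are exactly the identities
\[
w_1\cdots w_{n-1}\,xy=w_1\cdots w_{n-1}\,yx\qquad\text{with all } w_i\in\{xy,yx\}.
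\]
In particular, $\rps_n$ satisfies $(xy)^n=(xy)^{n-1}yx$ and $\rps_{n+1}$ does not.
\end{thm}

\begin{proof}
The listed identities lie in $\bB_n$. Let $u=v$ be any non-trivial identity of $\rps_n$. By Theorem~\ref{thm:char}(4), $u$ has a factor $w_1\cdots w_{n-1}xy$ in which $x\neq y$ and each $w_i$ contains both $x$ and $y$. Hence $|u|\geq2n$. If equality holds, then $u$ is equal to this factor and each $w_i$ is $xy$ or $yx$. Each variable then occurs $n-1$ times in the first $2n-2$ positions, so these positions have level less than $n$. By Theorem~\ref{thm:char}(3), $v$ agrees with $u$ in these positions, and so $v=w_1\cdots w_{n-1}yx$.
\end{proof}

\subsection{The finite basis problem}

From rank $3$ onwards there are two separate obstructions to a finite basis.

\begin{lem}\label{lem:vars}
For $n\geq3$, the monoid $\rps_n$ has no basis that involves only a bounded number of variables.
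\end{lem}

\begin{proof}
Suppose that it has a basis of identities in at most $k\geq1$ variables. By Theorem~\ref{thm:char}(4), the identities of $\bB_n$ in at most $k$ variables then also form a basis. Put
\[
Z=xz_1\cdots z_ky,\qquad \tilde Z=yz_k\cdots z_1x,\qquad W=\tilde Z^{\,n-2}Z.
\]
The non-trivial identity $Wxy=Wyx$ lies in $\bB_n$, so some step of its derivation changes the word $Wxy$. Thus
\[
Wxy=\alpha\,\varphi(w_1\cdots w_{n-1}\xi\eta)\,\beta,\qquad \varphi(\xi\eta)\neq\varphi(\eta\xi),
\]
where $w_1\cdots w_{n-1}\xi\eta$ is a side of an identity of $\bB_n$ in at most $k$ variables.

Every letter of $\varphi(\xi\eta)$ occurs in each $\varphi(w_i)$, and so it has at least $n-1$ earlier occurrences. Only the last two positions of $Wxy$ have this property. Since $\varphi(\xi)$ and $\varphi(\eta)$ are non-empty, it follows that $\varphi(\xi)=x$, $\varphi(\eta)=y$ and $\alpha\varphi(w_1\cdots w_{n-1})=W$. Now $\varphi(w_{n-1})$ is a suffix of $W$ containing $x$, so it ends with $Z$. Hence $\alpha\varphi(w_1\cdots w_{n-2})$ is a prefix of $\tilde Z^{\,n-2}$.

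Let $t_i$ be the variable of $w_{n-1}$ whose image covers the letter $z_i$ of the final factor $Z$. Since $t_i$ also occurs in $w_{n-2}$, the word $\varphi(t_i)$ is a factor of $\tilde Z^{\,n-2}$. But $Z$ and $\tilde Z^{\,n-2}$ have no common factor of length $2$, so $\varphi(t_i)=z_i$. Therefore $\xi,\eta,t_1,\ldots,t_k$ are $k+2$ distinct variables, a contradiction.
\end{proof}

\begin{lem}\label{lem:two}
For $n\geq3$, no finite set of identities of $\rps_n$ has all two-variable identities of $\rps_n$ among its consequences.
\end{lem}

\begin{proof}
Otherwise some finite subset of $\bB_n$ has this property. Let $\ell$ bound the lengths of its identities, and put $U=(xy)^{n-1}y^{2\ell}x$. By Theorem~\ref{thm:char}, $\rps_n$ satisfies the non-trivial identity $U=(xy)^{n-1}xy^{2\ell}$. As before, we obtain
\[
U=\alpha\,\varphi(w_1\cdots w_{n-1}\xi\eta)\,\beta,\qquad \varphi(\xi\eta)\neq\varphi(\eta\xi),
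\]
where now $|w_1\cdots w_{n-1}\xi\eta|\leq\ell$.

Powers of $y$ commute, so $\varphi(\xi\eta)$ contains $x$, and hence so does each $\varphi(w_i)$. Since $|U|_x=n$, each of these $n$ words contains $x$ exactly once, and $\alpha$ and $\beta$ do not contain $x$. As $U$ begins and ends with $x$, both $\alpha$ and $\beta$ are empty. Moreover $U$ begins with $xyx$, because $n\geq3$, so $|\varphi(w_1)|\leq2$. Every variable of the identity occurs in $w_1$, and therefore $|U|\leq2\ell$, a contradiction.
\end{proof}

\begin{thm}\label{thm:fb}
The monoid $\rps_n$ is finitely based if and only if $n\leq2$. The identity $xy=yx$ is a basis for $\rps_1$, and $xsyt\,xy=xsyt\,yx$ is a basis for $\rps_2$.
\end{thm}

\begin{proof}
Either of the preceding lemmata deals with $n\geq3$, and the case $n=1$ is clear. The identity $xsytxy=xsytyx$ lies in $\bB_2$. Conversely, if a word $w$ contains $x$ and $y$, then it has a suffix of the form $xs'yt'$ or $ys'xt'$, so $wxy=wyx$ is a consequence of this identity.
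\end{proof}

The basis in rank $2$ is the one already known for the $\#$-sylvester monoid \cite{CMR23}.

\section{Homological finiteness}\label{sec:hom}

A monoid $M$ is of type \emph{left-$FP_k$}, where $k\leq\infty$, if the trivial left $\ZZ M$-module $\ZZ$ has a projective resolution that is finitely generated in each degree up to $k$. Type \emph{right-$FP_k$} is defined using right modules, and the \emph{right cohomological dimension} of $M$ is the projective dimension of the trivial right module. Throughout this section, $M=\rps_n$.

\begin{thm}
The monoid $\rps_n$ is of type right-$FP_\infty$, and its right cohomological dimension is $n$.
\end{thm}

\begin{proof}
Let $e=12\cdots n$. After $e$ has been inserted, every symbol $a$ enters column $a$. So, for $x\in M$, the product $ex$ depends only on $\ev(x)$. In particular, the elements $t_1=e$ and $t_a=ea$, for $2\leq a\leq n$, commute with each other. Let $\tau_a$ be left multiplication by $t_a-\varepsilon$ on $\ZZ M$. The $\tau_a$ are commuting endomorphisms of the right module $\ZZ M$, and we claim that they form a regular sequence with quotient $\ZZ$.

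The map $\tau_1$ is injective, as one sees by considering the terms of least length. Let $G=\ZZ^n/\ZZ(1,\ldots,1)$, and let $\psi:\ZZ M\to\ZZ G$ be the surjective ring morphism induced by $\ev$. Its kernel is spanned by the differences $x-y$ with $x,y\in M$ and $\ev(x)=\ev(y)+k(1,\ldots,1)$ for some $k\geq0$. For such a pair we have $ex=e^{k+1}y$, so
\[
x-y=(x-ex)+(e^{k+1}y-y)\in(e-\varepsilon)\ZZ M.
\]
Since $\psi(e)$ is the identity, the cokernel of $\tau_1$ is $\ZZ G$. The elements $\psi(t_2),\ldots,\psi(t_n)$ form a basis of the free abelian group $G$. Hence $\tau_2,\ldots,\tau_n$ act on the Laurent polynomial ring $\ZZ G$ as a regular sequence, and the quotient is the trivial module $\ZZ$. This proves the claim.

The Koszul complex of a regular sequence is exact in positive degrees \cite[Section~4.5]{Wei94}. So the Koszul complex of $\tau_1,\ldots,\tau_n$ is a resolution of $\ZZ$ by free right $\ZZ M$-modules, of rank $\binom{n}{i}$ in degree $i$. Its differentials vanish after tensoring with the trivial left module. Thus $\mathrm{Tor}_n^{\ZZ M}(\ZZ,\ZZ)=\ZZ$, and there is no shorter projective resolution.
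\end{proof}

Finitely presented monoids are of type left-$FP_2$, so the next result strengthens the fact that $\rps_n$ is not finitely presented for $n\geq2$.

\begin{thm}
For $n\geq2$, the monoid $\rps_n$ is not of type left-$FP_2$.
\end{thm}

\begin{proof}
Let $F$ be the free left $\ZZ M$-module with basis $\{[a]:a\in\aA_n\}$, and define $\partial:F\to\ZZ M$ by $\partial(y[a])=ya-y$. The image of $\partial$ is the augmentation ideal. If $M$ is of type left-$FP_2$, then by Schanuel's lemma $\ker\partial$ has a finite generating set $R$. Choose $m\geq1$ such that the elements of $R$ involve only terms $y[a]$ with $|y|<m$.

By Lemma~\ref{lem:column}, deleting all symbols greater than $2$ defines a morphism $\rho:M\to\rps_2$. For $s\in\rps_2$, let $\lambda_s:F\to\ZZ$ be the additive map that sends $y[a]$ to $1$ if $a=1$ and $\rho(y)=s$, and to $0$ otherwise. For $j\geq0$, let $f_j:\ZZ M\to\ZZ$ be the additive map that sends $y\in M$ to $1$ if $\rho(y)$ contains the symbol $1$ and has exactly $j$ symbols $2$ in its first column, and to $0$ otherwise. Once a symbol $1$ has been inserted, no symbol $2$ enters the first column. Hence $\lambda_{2^j}=f_j\circ\partial$, and so $\lambda_{2^j}$ vanishes on $\ker\partial$.

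Let $\lambda=\lambda_{12^m}$, and let $x\in M$ and $r\in R$. The element $12^m$ is represented by only one word. So if $\rho(x)=12^{m-j}$ for some $j\geq0$, then $\lambda(xr)=\lambda_{2^j}(r)=0$. For all other $x$ we have $\lambda(xr)=0$ by the choice of $m$. Therefore $\lambda$ vanishes on $\ker\partial$.

For a word $w=a_1\cdots a_k$, put $[w]=\sum_i a_1\cdots a_{i-1}[a_i]$, so that $\partial[w]=w-\varepsilon$. The words $12^m1$ and $112^m$ have the same tableau, so $[12^m1]-[112^m]$ lies in $\ker\partial$. But $\lambda$ takes the value $1$ on this element, a contradiction.
\end{proof}

\section{Automaticity and biautomaticity}\label{sec:aut}

\subsection{Preliminaries}

We follow the conventions of \cite{CMS19}; see \cite{CRRT01} for automatic monoids and \cite{Ber79} for rational relations. Let $\Sigma$ be a finite alphabet and let $\pi:\Sigma^*\to M$ be a surjective morphism. A \emph{language of representatives} is a set $L\subseteq\Sigma^*$ with $\pi(L)=M$. For $g\in M$, put
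\begin{align*}
L_g&=\{(u,v)\in L\times L:\pi(u)g=\pi(v)\},\\
{}_gL&=\{(u,v)\in L\times L:g\pi(u)=\pi(v)\}.
\end{align*}
The maps $\delta_R$ and $\delta_L$ turn a pair of words into a word of pairs of letters, by padding the shorter word on the right and on the left, respectively. Suppose that $L$ is regular. Then $(\Sigma,L)$ is an \emph{automatic structure} if $(L_g)\delta_R$ is regular for all $g\in\pi(\Sigma)\cup\{\varepsilon\}$. It is a \emph{biautomatic structure} if $(L_g)\delta_L$, $({}_gL)\delta_R$ and $({}_gL)\delta_L$ are regular for these $g$ as well. A monoid is automatic or biautomatic if it has such a structure.

If $R\delta_R$ or $R\delta_L$ is regular, then the relation $R$ is rational. We also need the following partial converse \cite{FS93}; see \cite[Proposition~6.1]{CMS19}.

\begin{prop}\label{prop:sync}
If $R$ is a rational relation and $\bigl||u|-|v|\bigr|$ is bounded for $(u,v)\in R$, then $R\delta_R$ and $R\delta_L$ are regular.
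\end{prop}

\subsection{An obstruction to left multiplication}

We exhibit two elements whose words must begin in very different ways, but which become equal after a left multiplication.

\begin{lem}\label{lem:pair}
Let $g\in\rps_n$ have least symbol $a\leq n-2$, and put $b=a+1$ and $c=a+2$. For $N\geq1$, consider the elements
\[
p_N=b^Nabc^N,\qquad q_N=bac^Nb^N.
\]
Then $gp_N=gq_N$. Moreover, if $x,y\in\rps_n$ and $|x|\leq N$, then:
\begin{enumerate}
\item if $xy=p_N$, then $|x|_b\geq|x|-1$;
\item if $xy=q_N$, then $|x|_b\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
The bottom row of $g$ begins with $a$. Both words begin with $b$, and after this symbol has been inserted the bottom row begins with $ab$. So in both products every new symbol $a$, $b$ or $c$ enters column $1$, $2$ or $3$, respectively. The two words have the same evaluation, and hence $gp_N=gq_N$.

The columns of $p_N$ are $b^Na$, $b$ and $c^N$. In any word representing $p_N$, the $N$ symbols $b$ of the first column precede the unique symbol $a$. By Lemma~\ref{lem:column}, this symbol $a$ precedes every $c$. So a prefix of length at most $N$ contains no $c$, which gives (1).

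The columns of $q_N$ are $ba$ and $c^Nb^N$. In any word representing $q_N$, the symbols $b$ of the second column come after all $N$ symbols $c$. So a prefix of length at most $N$ contains none of them, which gives (2).
\end{proof}

The next proof is a form of the fellow traveller argument for automatic groups \cite{ECH92}. It does not assume that representatives are unique or that they are shortest words.

\begin{prop}\label{prop:neg}
Let $g\in\rps_n$ contain a symbol less than $n-1$. Then ${}_gL$ is not rational, for any language of representatives $L$ over any finite generating set $\Sigma$.
\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{lem:pair}. For $u\in\Sigma^*$, write $\|u\|=|\pi(u)|$ and $\|u\|_b=|\pi(u)|_b$. Let $D$ be the greatest value of $\|\sigma\|$ for $\sigma\in\Sigma$.

Suppose that ${}_gL$ is accepted by a finite transducer. We may assume that its edges have labels $(\sigma,\varepsilon)$ or $(\varepsilon,\sigma)$, and that from each state there is a path to a final state. Fix one such path for each state. If $(u_1,v_1)$ labels a path from an initial state, and $(s,t)$ labels the fixed path from its end, then $g\pi(u_1s)=\pi(v_1t)$. Comparing evaluations, we find a constant $E$ such that
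\begin{equation}\label{eq:fellow}
\bigl|\,\|u_1\|-\|v_1\|\,\bigr|\leq E\quad\text{and}\quad\bigl|\,\|u_1\|_b-\|v_1\|_b\bigr|\leq E
\end{equation}
for all such pairs $(u_1,v_1)$.

Take $N>4E+D+1$. Let $u,u',v\in L$ represent $p_N$, $q_N$ and $gp_N=gq_N$, respectively. Both $(u,v)$ and $(u',v)$ are accepted. Let $v_1$ be the longest prefix of $v$ with $\|v_1\|\leq N-E$. Since $\|v\|>N$, we have $\|v_1\|>N-E-D$. Stop each of the two accepting paths at a point where its second component is $v_1$. This gives prefixes $u_1$ of $u$ and $u'_1$ of $u'$ such that both $(u_1,v_1)$ and $(u'_1,v_1)$ satisfy \eqref{eq:fellow}. In particular,
\[
N-2E-D<\|u_1\|\leq N\qquad\text{and}\qquad\|u'_1\|\leq N.
\]
Lemma~\ref{lem:pair} now gives $\|u_1\|_b\geq N-2E-D$ and $\|u'_1\|_b\leq1$. By \eqref{eq:fellow}, these two numbers differ by at most $2E$. Hence $N\leq4E+D+1$, a contradiction.
\end{proof}

\subsection{Left multiplication by the two largest generators}

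We now show that there is no further obstruction. Let $n\geq2$, and let $C$ be the language of canonical words. Then $(\aA_n,C)$ is an automatic structure for $\rps_n$ \cite[Theorem~6.3]{CMS19}, so each relation $C_a$ with $a\in\aA_n$ is rational. Let $K\subseteq C$ be the regular language of canonical words of the non-empty tableaux that have no symbol $n$ in their first two columns. Define
\[
J=\{n\}^*\cup\{\,n^i\,b\,n^j\,z: i,j\geq0,\ b\in\aA_n,\ bz\in K\,\}.
\]
For $n=2$, this is the language used in \cite[Proposition~6.5]{CMS19}.

\begin{prop}\label{prop:pos}
The language $J$ is regular and maps bijectively onto $\rps_n$. The relation $J_g$ is rational for every $g\in\rps_n$, and ${}_gJ$ is rational for every $g$ in the submonoid generated by $n-1$ and $n$.
\end{prop}

\begin{proof}
Regularity is clear. By Lemma~\ref{lem:column}, a symbol $n$ has no effect on the columns that later symbols enter. So, for $b<n$ and any word $z$, the tableau of $n^ibn^jz$ arises from that of $bz$ by adding $i$ symbols $n$ to column $1$ and $j$ symbols $n$ to column $2$. Conversely, take a tableau that is not a power of $n$, and remove the symbols $n$ from its first two columns. The first column remains non-empty, and if the second becomes empty then there was no third. The result is therefore a tableau with canonical word in $K$. This proves bijectivity.

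Consider right multiplication by $a\in\aA_n$. The word $n^ia$ lies in $J$. Let $w=n^ibn^jz$ with $bz\in K$. If $a=n$ and $bz$ has only one column, then $wa$ is represented by $n^ibn^{j+1}z$. In all other cases the canonical word of $bza$ lies in $K$ and has the form $bz'$, and $wa$ is represented by $n^ibn^jz'$. The pairs $(bz,bz')$ that occur here form the rational relation $C_a\cap(K\times K)$. Hence $J_a$ is rational.

For left multiplication by $n$, it suffices to note that $nJ\subseteq J$. Let $m=n-1$. The word $mn^i$ lies in $J$. When $mn^ibn^jz$ is inserted, the symbols $m$ and $b$ enter column $1$, and the $i+j$ displayed symbols $n$ enter column $2$. Since $b\leq m$, we have $mbz\in K$, and so the representative of this product is $mn^{i+j}bz$. The map
\[
n^i\,b\,n^j\,z\longmapsto m\,n^{i+j}\,b\,z
\]
is computed by a transducer that stores $b$ while it copies $n^j$. Hence ${}_mJ$ is rational.

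Finally, $J_\varepsilon={}_\varepsilon J$ is the identity relation on $J$, and the remaining relations are compositions of those already treated.
\end{proof}

\begin{thm}\label{thm:biaut}
The monoid $\rps_n$ is biautomatic if and only if $n\leq2$. More precisely, for $n\geq2$ the pair $(\aA_n,J)$ is an automatic structure for $\rps_n$, and the following are equivalent for $g\in\rps_n$:
\begin{enumerate}
\item $g$ lies in the submonoid generated by $n-1$ and $n$;
\item $({}_gJ)\delta_R$ and $({}_gJ)\delta_L$ are regular;
\item ${}_gL$ is rational for some language of representatives $L$ over some finite generating set.
\end{enumerate}
\end{thm}

\begin{proof}
The words of a pair in $J_g$ or ${}_gJ$ differ in length by $|g|$. So Propositions~\ref{prop:sync} and~\ref{prop:pos} show that $(J_g)\delta_R$ and $(J_g)\delta_L$ are always regular, and that (1) implies (2). Clearly (2) implies (3), and (3) implies (1) by Proposition~\ref{prop:neg}.

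It follows that $\rps_2$ is biautomatic, as is the free monogenic monoid $\rps_1$. If $n\geq3$, then every generating set has an element $g$ containing the symbol $1$, and (3) fails for this element. Hence $\rps_n$ is not biautomatic.
\end{proof}

Each of the weaker notions of biautomaticity of Hoffmann and Thomas \cite{HT05} requires left multiplication by the generators to be rational, and so does the asynchronous version. All of them therefore fail for $n\geq3$. Since rational relations are closed under reversal, we also obtain the following.

\begin{cor}
For $n\geq3$, the monoid anti-isomorphic to $\rps_n$ is not automatic.
\end{cor}

\subsection{Embedding in a biautomatic monoid}

The obstruction in Lemma~\ref{lem:pair} involves large powers of two different symbols. It disappears if only one symbol is counted at a time.

\begin{prop}
For every $n$, the monoid $\rps_n$ embeds in a biautomatic monoid.
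\end{prop}

\begin{proof}
Call $P=\{(j,b):m_{j,b}(T)>0\}$ the \emph{support} of a tableau $T$. There are finitely many supports, and the canonical word of $T$ is the product of the blocks $b^{m_{j,b}(T)}$, for $(j,b)\in P$, in an order determined by $P$. When a block $b^m$ with $m\geq1$ is inserted into a tableau, all its symbols enter the same column, and neither this column nor the new bottom row depends on $m$. So if the canonical word is multiplied by a generator $d$ on a given side, then $d$ and each of the blocks enter columns that depend only on $P$ and $d$. By Lemma~\ref{lem:column}, blocks of the same symbol keep their relative order, although they may merge.

Fix $a\in\aA_n$. Write $T\sim_aT'$ if $T$ and $T'$ have the same support and $m_{j,a}(T)=m_{j,a}(T')$ for all $j$. By the previous paragraph, $\sim_a$ is a congruence. Let $M^{(a)}$ be the quotient. The canonical words in which every block of a symbol other than $a$ has length $1$ form a regular language $H^{(a)}$ that maps bijectively onto $M^{(a)}$. Its words with support $P$ are
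\[
s_0a^{m_1}s_1\cdots a^{m_r}s_r\qquad(m_1,\ldots,m_r\geq1),
\]
where the words $s_i$ depend only on $P$. The product of such a word with $d$ on a given side is represented in $H^{(a)}$ by $t_0a^{m_1}t_1\cdots a^{m_r}t_r$, where the possibly empty words $t_i$ depend only on $P$, $d$ and the side. Thus left and right multiplication by a generator are rational on $H^{(a)}$, and they change lengths by a bounded amount.

Take disjoint copies of $\aA_n$ to generate the monoids $M^{(a)}$. The regular language $H^{(1)}\cdots H^{(n)}$ maps bijectively onto $M^{(1)}\times\cdots\times M^{(n)}$, and multiplication by a generator changes only one of its factors. By Proposition~\ref{prop:sync}, this direct product is biautomatic. The intersection of the congruences $\sim_a$ is equality, so $\rps_n$ embeds in it.
\end{proof}

\end{document}
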